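\documentclass[a4paper, 10pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\t}{\, | \,}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

\begin{document}

\title{The catenary degree of Krull monoids: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Krull monoids, catenary degree, Davenport constant}
\subjclass[2020]{11R27, 13F05, 20M13}

\begin{abstract}
Let $H$ be a Krull monoid with finite class group $G$ and with prime
divisors in all classes. Geroldinger, Grynkiewicz and Schmid bounded
the catenary degree $\mathsf c(H)$ in terms of the Davenport constant
and of an invariant $\daleth(H)$ which involves only products of two
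atoms. They deduced that $\mathsf c(H)=\daleth(H)$ if $|G|\ge 3$ and
the Davenport constant is not exceptionally large. We prove both
results, in slightly sharper form, by a single short induction inside
$H$. The bound was also stated for an arbitrary set $G_P$ of classes
containing prime divisors. In that generality it is false. We prove
it as stated when $G_P=-G_P$, and for every $G_P$ with the small
Davenport constant in place of the large one.
\end{abstract}

\maketitle

\section{Introduction} \label{1}

This paper is concerned with chains of factorizations in a Krull
monoid $H$. We write $G$ for the class group and $G_P \subset G$ for
the set of classes containing prime divisors. The case of main
interest, which covers the rings of integers of number fields, is
that $G$ is finite and $G_P=G$.

The catenary degree $\mathsf c(H)$ measures how many atoms have to be
exchanged at a time in order to pass between any two factorizations
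of an element. Geroldinger, Grynkiewicz and Schmid \cite{GGS}
compared it with an invariant $\daleth(H)=\daleth(G_P)$ which is read
off from the sets of lengths of products of two atoms. Their
structural result \cite[Theorem 4.2]{GGS} asserts that
\begin{equation} \label{old}
\mathsf c(H) \le \max\Big\{ \Big\lfloor \frac12 \mathsf D(G_P)+1
\Big\rfloor,\ \daleth(G_P) \Big\} \,,
\end{equation}
where $\mathsf D(G_P)$ is the maximal length of a minimal zero-sum
sequence over $G_P$. From this they obtained
$\mathsf c(H)=\daleth(H)$ under a weak hypothesis on the Davenport
constant \cite[Corollary 4.3]{GGS}. Later work on the catenary degree
builds on this approach (see \cite{GZ, FG, GLY}). The only proof of
these results known to us is the original one; we have not been able
to consult the recent monograph \cite{GGZ}.

We give a short and self-contained proof that
\begin{equation} \label{new}
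\mathsf c(H) \le \max\Big\{ 2,\ \Big\lfloor \frac12 \mathsf d(G_P)+1
\Big\rfloor,\ \daleth(G_P) \Big\} \,,
\end{equation}
where $\mathsf d(G_P)$ is the maximal length of a zero-sum free
sequence over $G_P$ (Theorem \ref{3.2}). Since
$\mathsf d(G)=\mathsf D(G)-1$, this contains \eqref{old} for $G_P=G$,
and the equality $\mathsf c(H)=\daleth(H)$ follows (Corollary
\ref{3.3}). The idea is to display two factorizations as the rows and
the columns of one matrix. If some entry is trivial, then its row and
its column occur together in a third factorization. If no entry is
trivial, then deleting one row and one column leaves enough primes to
form an atom, and this atom links the two factorizations.

Three ingredients are taken from \cite{GGS}: induction on the number
of prime divisors, the use of $\daleth$ to lengthen a product of two
atoms, and the extraction of a new atom from pieces of the given
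ones. Linking factorizations through common atoms is a standard
device (see \cite{CGLPR}). The simplification lies in what the matrix
makes unnecessary. We do not reduce the catenary degree to zero-sum
sequences, so the theory of transfer homomorphisms and of the
catenary degree in their fibres is not needed. Neither are the second
extremal choice made in \cite{GGS}, the auxiliary assertion on
subproducts, or the averaging argument that selects a short piece.

For proper subsets $G_P \subset G$, the change from $\mathsf D$ to
$\mathsf d$ is a necessary correction. In Section \ref{4} we observe
that a well-known monoid violates \eqref{old} and gives equality in
\eqref{new}. We also show, with the same matrix, that \eqref{old} and
its corollary do hold as stated whenever $G_P=-G_P$. Remark \ref{4.3}
describes the one case of \cite[Corollary 4.3]{GGS}, with
$G_P \ne -G_P$, which the failure of \eqref{old} leaves undecided.

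\section{Preliminaries} \label{2}

We follow the notation of \cite{GHK, GGS}. Intervals $[a,b]$ consist
of integers, $\min\emptyset=\sup\emptyset=0$, and monoids are
commutative and cancellative. The free abelian monoid with basis $P$
is $\mathcal F(P)$, and the length $|x|$ of $x \in \mathcal F(P)$ is
its number of prime factors, counted with multiplicity.

\medskip
\noindent
{\bf Monoids and factorizations.} Let $H$ be an atomic monoid and
$a \in H$. Factorizations into atoms are taken up to order and units.
We write $\mathsf Z(a)$ for the set of factorizations of $a$, $|z|$
for the number of atoms in $z \in \mathsf Z(a)$, and
$\mathsf L(a)=\{|z| \mid z \in \mathsf Z(a)\}$. The differences of
consecutive elements of $\mathsf L(a)$ form the set
$\Delta(\mathsf L(a))$, and $\Delta(H)$ is the union of all these
sets.

The distance $\mathsf d(z,z')$ is the larger of the two lengths that
remain when the common atoms of $z$ and $z'$ are cancelled. So it is
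at most $\max\{|z|,|z'|\}$, and it does not change when $z$ and $z'$
are multiplied by the same atom. An $N$-chain is a finite sequence in
$\mathsf Z(a)$ whose consecutive members have distance at most $N$,
and $\mathsf c(a)$ is the least $N$ for which any two factorizations
of $a$ are joined by an $N$-chain. We put
\begin{gather*}
\mathsf c(H)=\sup\{\mathsf c(a) \mid a \in H\} \,, \qquad
\mathsf c_2(H)=\sup\{\mathsf c(a) \mid a \in H,\
\min\mathsf L(a)\le 2\} \,, \\
\daleth(H)=\sup\big\{\min\big(\mathsf L(uv)\setminus\{2\}\big)
\mid u,v \text{ atoms of } H\big\} \,.
\end{gather*}

\medskip
\noindent
{\bf Krull monoids.} A Krull monoid $H$ admits a homomorphism
$\varphi\colon H \to F=\mathcal F(P)$ which is a divisor homomorphism
($\varphi(a) \t \varphi(b)$ implies $a \t b$) and cofinal (every
element of $F$ divides some $\varphi(a)$). The class group of
$\varphi$ is the additively written group
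$G=\mathsf q(F)/\mathsf q(\varphi(H))$, where $\mathsf q$ denotes
quotient groups. The class of $x \in F$ is $[x]$, and
$G_P=\{[p] \mid p \in P\}$.

Units have no effect on factorizations, and $\varphi$ induces an
isomorphism $H/H^{\times} \to \varphi(H)$. Hence we always assume
that $\varphi$ is an inclusion. Divisibility between elements of $H$
then means the same in $H$ as in $F$, and therefore
\[
H=\{x \in F \mid [x]=0\} \,.
\]

\medskip
\noindent
{\bf Zero-sum sequences.} Let $G_0$ be a subset of an abelian group
$G$. A sequence over $G_0$ is an element of $\mathcal F(G_0)$, and it
is zero-sum free if no nonempty subsequence has sum zero. The
sequences with sum zero form a monoid $\mathcal B(G_0)$, whose atoms
are the minimal zero-sum sequences. We put
$\daleth(G_0)=\daleth(\mathcal B(G_0))$. The large and the small
Davenport constant are
\begin{align*}
\mathsf D(G_0) &= \sup\{|U| \mid U \text{ is an atom of }
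\mathcal B(G_0)\} \,, \\
\mathsf d(G_0) &= \sup\{|S| \mid S \in \mathcal F(G_0)
\text{ is zero-sum free}\} \,.
\end{align*}
For $G_0=G$ we have $\mathsf D(G)=\mathsf d(G)+1$, as one sees by
deleting a term from an atom and by appending to a zero-sum free
sequence the negative of its sum. Comparing partial sums gives
$\mathsf D(G) \le |G|$.

Let $H \subset F$ be as above. A product $p_1 \cdots p_l$ of primes
lies in $H$ precisely when the sequence $[p_1] \cdots [p_l]$ has sum
zero, and every element of $\mathcal B(G_P)$ arises in this way. The
factorizations of both objects come from the partitions of $[1,l]$
into minimal nonempty sets $I$ with $\sum_{i \in I}[p_i]=0$, so their
sets of lengths agree. In particular, $\daleth(H)=\daleth(G_P)$, and
atoms of $H$ have length at most $\mathsf D(G_P)$. Finally, by the
definition of $\mathsf d(G_P)$,
\begin{equation} \label{atom}
\text{every } y \in F \text{ with } |y|>\mathsf d(G_P)
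\text{ is divisible by an atom of } H.
\end{equation}

\section{The structural result for the catenary degree} \label{3}

We first record a lower bound for $\daleth$, which is needed only for
Corollary \ref{3.3}. It is \cite[Proposition 4.1.3]{GGS} and rests on
\cite[Lemma 6.4.1]{GHK}. For completeness we verify it, using the
same sequences.

\begin{proposition} \label{3.1}
Let $G=\langle e_1\rangle \oplus \ldots \oplus \langle e_r\rangle$,
where $\ord(e_i)=n_i$, $1<n_1 \t \ldots \t n_r$ and $|G| \ge 3$. Put
\[
k_i=\lfloor n_i/2 \rfloor \,, \qquad e_0=\sum_{i=1}^r k_ie_i \,,
\qquad M=\max\Big\{n_r,\ 1+\sum_{i=1}^r k_i\Big\} \,.
\]
If $\{\pm e_0, \ldots, \pm e_r\} \subset G_0 \subset G$, then
$\daleth(G_0) \ge M \ge 3$.
\end{proposition}

\begin{proof}
Let $k=k_1+\ldots+k_r$. Since $|G| \ge 3$, we have $M \ge 3$. So it
is enough to realize $\{2,n_r\}$ and $\{2,k+1\}$ as sets of lengths.
The first is $\mathsf L\big(e_r^{n_r}(-e_r)^{n_r}\big)$, because the
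only atoms over $\{e_r,-e_r\}$ are $e_r^{n_r}$, $(-e_r)^{n_r}$ and
$e_r(-e_r)$.

For the second, let $A=e_0(-e_0)B$ with
$B=\prod_{i=1}^r e_i^{k_i}(-e_i)^{k_i}$. Consider a subsequence
$T=\prod_{i=1}^r e_i^{\alpha_i}(-e_i)^{\beta_i}$ of $B$, where
$\alpha_i,\beta_i \in [0,k_i]$, and recall that $2k_i \le n_i$. If
$T$ has sum zero, then $\alpha_i=\beta_i$ for all $i$. If $T$ has sum
$\pm e_0$, then $|\alpha_i-\beta_i|=k_i$ for all $i$, and so
$|T| \ge k$. Now take a factorization of $A$. If the two terms
outside $B$ lie in one atom, then all atoms have two terms, and there
are $k+1$ of them. If they lie in two atoms, then these use up all
$2k$ terms of $B$, and the length is $2$. Both cases occur, the
second with the atom $(-e_0)\prod_{i=1}^r e_i^{k_i}$ and its
negative.
\end{proof}

\begin{theorem} \label{3.2}
For every Krull monoid $H$ and every cofinal divisor homomorphism
$H \to F=\mathcal F(P)$, with class group $G$, we have
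\[
\mathsf c(H) \le \max\Big\{ 2,\ \Big\lfloor \frac12 \mathsf d(G_P)+1
\Big\rfloor,\ \daleth(G_P) \Big\} \,.
\]
\end{theorem}

\begin{proof}
Let $N$ be the right hand side, which we may assume to be finite.
Then $N \ge 2$, $2N>\mathsf d(G_P)$ and $N \ge \daleth(H)$. Call two
factorizations equivalent if an $N$-chain joins them. We prove by
induction on $|a|$ that all factorizations of $a \in H$ are
equivalent.

This is clear if none of them is longer than $N$. So we fix
$z=u_1 \cdots u_s \in \mathsf Z(a)$ with $s>N$, and we show that
every $z'=v_1 \cdots v_t \in \mathsf Z(a)$ is equivalent to $z$. As
$s \ge 3$, we have $t \ge 2$. If $t=2$, then by the definition of
$\daleth(H)$ there is a factorization of $a$ with length in $[3,N]$,
and it has distance at most $N$ from $z'$. Hence we may assume that
$t \ge 3$.

Two factorizations of $a$ with a common atom are equivalent: cancel
that atom and apply the induction hypothesis. Since a product of two
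atoms which divides $a$ extends to a factorization of $a$, we obtain
the following.
\begin{itemize}
\item[$(*)$] If $u,v$ are atoms with $uv \t a$, then each
factorization of $a$ containing $u$ is equivalent to each one
containing $v$.
\end{itemize}

Matching the primes on the two sides of
$u_1 \cdots u_s=v_1 \cdots v_t$ gives a matrix $(x_{ij})$ over $F$
with
\[
u_i=\prod_{j=1}^t x_{ij} \qquad \text{and} \qquad
v_j=\prod_{i=1}^s x_{ij} \,.
\]
If some $x_{ij}=1$, then $u_iv_j \t a$, and $(*)$ applies to $z$ and
$z'$. Otherwise $y=\prod_{i,j \ge 2} x_{ij}$ satisfies
\[
|y| \ge (s-1)(t-1) \ge 2N > \mathsf d(G_P) \,,
\]
so by \eqref{atom} some atom $w$ divides $y$. Then $u_1w \t a$ and
$v_1w \t a$. By $(*)$, both $z$ and $z'$ are equivalent to any
factorization of $a$ containing $w$.
\end{proof}

\begin{corollary} \label{3.3}
In the situation of Theorem \ref{3.2}, let
$G \cong C_{n_1} \oplus \ldots \oplus C_{n_r}$ with
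$1<n_1 \t \ldots \t n_r$ and $|G| \ge 3$, and let $M$ be as in
Proposition \ref{3.1}. Assume that
\begin{itemize}
\item[(a)] $\mathsf d(G_P)<2M$, and
\item[(b)] $\{\pm e_0, \ldots, \pm e_r\} \subset G_P$ for some
$e_0, \ldots, e_r$ as in Proposition \ref{3.1}.
\end{itemize}
Then $\daleth(H)=2+\max\Delta(H)=\mathsf c_2(H)=\mathsf c(H)$.
\end{corollary}

We compare these statements with those of \cite{GGS}, and then prove
the corollary.

\begin{remark} \label{3.4}
1. Suppose that $G_P=G$. If $G$ is trivial, then $H=F$ and
$\mathsf c(H)=0$. Otherwise $\mathsf D(G)=\mathsf d(G)+1 \ge 2$, so
the first two entries of the maximum in Theorem \ref{3.2} are at most
$\lfloor \frac12\mathsf D(G)+1 \rfloor$. Thus \eqref{old} holds.
In Corollary \ref{3.3}, Condition (b) is then automatic and Condition
(a) reads $\mathsf D(G) \le 2M$. The hypothesis
$\lfloor \frac12\mathsf D(G)+1 \rfloor \le M$ of
\cite[Corollary 4.3]{GGS} means $\mathsf D(G) \le 2M-1$.

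\smallskip
2. We have $2M \ge 2+\sum_{i=1}^r (n_i-1)$. Hence (a) holds for every
$G_P$ as soon as $\mathsf D(G) \le 2+\sum_{i=1}^r (n_i-1)$. This
includes $p$-groups and groups of rank at most two, for which
$\mathsf D(G)=1+\sum_{i=1}^r (n_i-1)$ by
\cite[Theorems 5.5.9 and 5.8.3]{GHK}.
\end{remark}

\begin{proof}[Proof of Corollary \ref{3.3}]
By (a), (b) and Proposition \ref{3.1}, the maximum in Theorem
\ref{3.2} equals $\daleth(H)$. So $\mathsf c(H) \le \daleth(H)$.

The reverse inequalities are standard. Cancelling the common atoms of
distinct $z,z' \in \mathsf Z(a)$ leaves at least two atoms on each
side, whence $2+\big||z|-|z'|\big| \le \mathsf d(z,z')$. A chain from
a shortest to a longest factorization crosses every gap of
$\mathsf L(a)$, and so $2+\delta \le \mathsf c(a)$ for all
$\delta \in \Delta(\mathsf L(a))$. As
$3 \le \daleth(H) \le 2\mathsf D(G)<\infty$, there are atoms $u,v$
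with $\daleth(H)-2 \in \Delta(\mathsf L(uv))$. Therefore
\[
\daleth(H) \le 2+\max\Delta(H) \le \mathsf c(H)
\quad \text{and} \quad
\daleth(H) \le \mathsf c(uv) \le \mathsf c_2(H) \le \mathsf c(H) \,.
\qedhere
\]
\end{proof}

\section{The bound with the large Davenport constant} \label{4}

The proof of \eqref{old} in \cite{GGS} uses, near its end, that a
sequence over $G_P$ of length at least $\mathsf D(G_P)$ is divisible
by an atom. This is true for $G_P=G$, but not for all subsets, and
\eqref{old} itself can fail. The following monoid belongs to a
familiar family (see \cite[Proposition 4.1.2]{GHK},
\cite[Examples 3.3]{GGS} and \cite[Examples 2.3]{FG}), although we
have not seen the conflict with \eqref{old} pointed out.

\begin{example} \label{4.1}
Let $n \ge 3$, let $(g_1,g_2)$ be a basis of $G=C_n \oplus C_n$, and
put $g_0=-g_1-g_2$, $G_0=\{g_0,g_1,g_2\}$ and
$H=\mathcal B(G_0) \subset F=\mathcal F(G_0)$. A sequence over $G_0$
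has sum zero if and only if its three multiplicities are congruent
modulo $n$. So the atoms are $W=g_0g_1g_2$ and $U_i=g_i^n$ for
$i \in [0,2]$. Every element of $\mathsf q(F)$ is moved into $F$ by a
large power of $W$. Hence the divisor homomorphism $H \subset F$ is
cofinal, and the sum map $\mathsf q(F) \to G$ has kernel
$\mathsf q(H)$. This identifies the class group with $G$ and $G_P$
with $G_0$.

After cancelling common atoms, any two distinct factorizations of an
element become $W^{nl}$ and $(U_0U_1U_2)^l$ for some $l \ge 1$. Thus
products of two atoms factor uniquely, and
$\mathsf Z(W^n)=\{W^n,\, U_0U_1U_2\}$. We obtain
\[
\daleth(G_0)=0 \,, \qquad \mathsf D(G_0)=n \,, \qquad
\mathsf c(H) \ge n > \lfloor n/2+1 \rfloor \,,
\]
contrary to \eqref{old}. On the other hand, a sequence over $G_0$ is
zero-sum free precisely when it omits some $g_i$ and has all
multiplicities below $n$. So $\mathsf d(G_0)=2n-2$, and Theorem
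\ref{3.2} gives the exact value $\mathsf c(H)=n$.
\end{example}

For symmetric sets of classes, finite or not, the large Davenport
constant does suffice.

\begin{proposition} \label{4.2}
If $G_P=-G_P$, then Theorem \ref{3.2} and Corollary \ref{3.3} remain
true with $\mathsf D(G_P)-1$ in place of $\mathsf d(G_P)$. In
particular, \eqref{old} holds.
\end{proposition}

\begin{proof}
We follow the proof of Theorem \ref{3.2}, now with
$2N \ge \mathsf D(G_P)$. Only the existence of the atom $w \t y$
needs a new argument. Renumber the rows and columns so that
$m=|x_{11}| \ge 1$ is the least length of an entry. From
$u_1v_1y=ax_{11}$ we get $[y]=[x_{11}]$. Since $G_P=-G_P$, there is
an $x \in F$ with $|x|=m$ and $[x]=-[x_{11}]$. Then $xy \in H$ and
\[
|xy| \ge (2N+1)m > m\,\mathsf D(G_P) \,.
\]
So a factorization of $xy$ has more than $m$ atoms. When the primes
of $xy$ are distributed among them, some atom $w$ receives none of
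the $m$ primes of $x$, and then $w \t y$.

The corollary follows as before. The resulting bound implies
\eqref{old} if $\mathsf D(G_P) \ge 2$. If $\mathsf D(G_P) \le 1$,
then all atoms of $H$ lie in $P$, and $\mathsf c(H)=0$.
\end{proof}

\begin{remark} \label{4.3}
For general $G_P$, the hypotheses of \cite[Corollary 4.3]{GGS} are
(b) and $\mathsf D(G_P)<2M$. Corollary \ref{3.3} and Proposition
\ref{4.2} prove that statement unless both $G_P \ne -G_P$ and
$\mathsf d(G_P) \ge 2M$. This can happen only in groups with
$\mathsf D(G) \ge 3+\sum_{i=1}^r (n_i-1)$. We neither prove nor
refute the statement in that case, where its derivation in \cite{GGS}
depends on the invalid step described above.
\end{remark}

\end{document}
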